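\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the exact smoothness needed in Pe\l czy\'nski's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Pe\l czy\'nski's theorem on polynomials to mappings of Gevrey order two: any such mapping from the unit ball of a $C(K)$ space, or of a subspace of $c_0(\Gamma)$, into a Banach space not containing $c_0$ takes weakly Cauchy sequences to norm convergent ones. We then prove that the growth $n!^2$ of the derivatives is the exact threshold, as the statement fails for the bound $\lambda_n^n\,n!^2$ whenever $\lambda_n\to\infty$. Applications to compact mappings, series and smooth surjections are given.
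\end{abstract}
\maketitle

\section{The main result}

A mapping from a subset of a Banach space into a Banach space $Y$ is \emph{completely continuous} if it takes weakly Cauchy sequences to norm convergent ones. A classical theorem of Pe\l czy\'nski \cite{P57,P63} says that every continuous polynomial from a space $C(K)$ into $Y$ is completely continuous, provided $Y$ contains no isomorphic copy of $c_0$. In particular, polynomials from $c_0$ into such a space map the unit ball to a relatively compact set.

The extension of this theorem to smooth mappings was taken up by H\'ajek \cite{H1,H2}, who proved that a real function on the ball of $c_0$ with uniformly continuous derivative has a compact derivative. Deville and H\'ajek \cite{DH} showed that if there is a non-compact mapping from the ball of $c_0$ into $Y$ with uniformly continuous derivative, then $\ell_1$ is complemented in $Y^*$. Choi, H\'ajek and Lee \cite{CHL} obtained complete continuity of uniformly differentiable mappings on $\mathcal L_\infty$ spaces when the bidual $Y^{**}$ does not contain $c_0$. An account of this theory is given in \cite{HJ}. In these vector-valued results the hypothesis on $Y$ is stronger than Pe\l czy\'nski's. They leave open the problem of deciding for which classes of smooth mappings, if any beyond the analytic ones, his original hypothesis suffices. We solve this problem by finding the critical growth of the derivatives.

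All spaces are real. We write $B_X$ and $U_X$ for the closed and the open unit ball of $X$, and $\|D^nT(x)\|$ for the norm of the $n$-th Fr\'echet derivative as an $n$-linear mapping. A $C^\infty$ mapping $T$ on an open set $U$ is of \emph{Gevrey order $s$} if there is a constant $A$ such that
\begin{equation}\label{e:gevrey}
\|D^nT(x)\|\le A^{n+1}\,n!^s,\qquad x\in U,\ n\ge0.
\end{equation}
Order $1$ means uniform analyticity. For each $s>1$ the class contains non-zero functions on $\R$ with compact support.

\begin{thm}\label{t:main}\
\begin{itemize}
\item[(a)] Let $X$ be either $C_0(\Omega)$ for a locally compact Hausdorff space $\Omega$, or a closed subspace of $c_0(\Gamma)$. Let $Y$ be a Banach space not containing $c_0$. Then every mapping $T:U_X\to Y$ of Gevrey order $2$ is completely continuous.
\item[(b)] Let $\lambda_n\ge1$ and $\lambda_n\to\infty$. Then there are a Banach space $Y$ not containing $c_0$ and a $C^\infty$ mapping $T:c_0\to Y$ which is not completely continuous on $U_{c_0}$ and satisfies
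\[
\|D^nT(x)\|\le\lambda_n^n\,n!^2,\qquad x\in c_0,\ n\ge0.
\]
\end{itemize}
In particular, Pe\l czy\'nski's theorem holds for mappings of Gevrey order $s$ if and only if $s\le2$.
\end{thm}

Thus the dividing line is not quasi-analyticity. A mapping of Gevrey order $2$ is not determined by its Taylor series at a point, so (a) cannot be obtained by expanding $T$ into polynomials.

The rest of this section contains the proof of (a). Assertion (b) is proved in Section~\ref{s:sharp}.

The first two lemmas are finite dimensional. Put $\gamma=2^{-24}$, and let $\mathcal G_m$ be the set of all real $C^\infty$ functions $\phi$, defined on a neighborhood of the cube $[-2,2]^m\subset\ell_\infty^m$, such that $\|D^n\phi(t)\|\le\gamma^n n!^2$ for all $t$ in the cube and all $n\ge0$. We begin with an estimate of mixed differences. Its proof uses an almost analytic extension by Taylor polynomials, a standard device for Gevrey classes (see \cite{Dy}).

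\begin{lemma}\label{l:mixed}
If $\phi\in\mathcal G_m$ and $I,J\subset\{1,\dots,m\}$ are disjoint, then
\[
\Big|\sum_{k\in I,\,l\in J}\big(\phi(e_k+e_l)-\phi(e_k)-\phi(e_l)+\phi(0)\big)\Big|\le257\sqrt m.
\]
\end{lemma}

\begin{proof}
Choose $L\in\N$ with $2^{14(L-1)}\le m<2^{14L}$ and consider the rectangle
\[
R=\{t+iy\in\mathbb C:|t|<2,\ |y|<1/L\}.
\]
We view $\psi=D^2\phi$ as a mapping into the normed space of bilinear forms on $\ell_\infty^m$. For $z=t+iy\in\overline R^{\,m}$ set
\[
\Psi(z)=\sum_{j=0}^{L}\frac{(-1)^j}{(2j)!}\,D^{2j}\psi(t)[y,\dots,y].
\]
Then $\Psi(t)=\psi(t)$ for real $t$. If we apply $\Delta_k=\partial_{t_k}^2+\partial_{y_k}^2$, the sum telescopes to
\[
\Delta_k\Psi(z)=\frac{(-1)^L}{(2L)!}\,D^{2L+2}\psi(t)[e_k,e_k,y,\dots,y].
\]
For $n\le2L$ and $q\in\{2,4\}$, the inequality $(n+q)!\le2^{n+q}n!\,q!$ gives
\[
\frac{\|D^{n+q}\phi(t)\|}{n!\,L^n}\le(4\gamma)^q q!^2\cdot(4\gamma)^n\frac{n!}{L^n}\le(8\gamma)^n=2^{-21n}.
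\]
Consequently,
\begin{equation}\label{e:Psi}
\|\Psi(z)\|\le2\quad\text{and}\quad\|\Delta_k\Psi(z)\|\le2^{-42L}\le m^{-3},\qquad z\in\overline R^{\,m}.
\end{equation}

For $\tau\in[0,1]$ let $\omega_\tau$ be the harmonic measure of $R$ at $\tau$. If $u$ is a smooth real function on $\overline R$ with $|\Delta u|\le\kappa$, then $|u(\tau)-\int u\,d\omega_\tau|\le\kappa$. Indeed, by the maximum principle $u$ differs from the harmonic extension of its boundary values by at most $\kappa(L^{-2}-y^2)/2$. We use this in each of the $m$ variables in turn. Since the $\omega_\tau$ are probabilities, the errors just add up, and for $t\in[0,1]^m$ we get
\begin{equation}\label{e:repr}
\Big|\partial_k\partial_l\phi(t)-\int\Psi(z)[e_k,e_l]\,d(\omega_{t_1}\otimes\dots\otimes\omega_{t_m})(z)\Big|\le m^{-2}.
\end{equation}

The open discs of radius $1/L$ centered in $[0,1]$ lie in $R$. Harnack's inequality, applied along $2L$ steps of length at most $1/(2L)$, shows that $\omega_\tau\le9^L\omega_0$. Hence the measure $\int_0^1\omega_\tau\,d\tau$ has a density $w$ with respect to $\omega_0$, and $0\le w\le9^L$.

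The $(k,l)$-th term of the sum in the statement is $\int_0^1\int_0^1\partial_k\partial_l\phi(\sigma e_k+\tau e_l)\,d\sigma\,d\tau$. By \eqref{e:repr}, the whole sum differs by at most $1$ from
\[
\int\Psi(z)\Big[\sum_{k\in I}w(z_k)e_k,\ \sum_{l\in J}w(z_l)e_l\Big]\,d\omega_0^{\otimes m}(z).
\]
By \eqref{e:Psi}, this integral has modulus at most $2\cdot81^L\le2\cdot2^{7L}\le256\sqrt m$.
\end{proof}

We deduce an inequality which does not depend on the dimension. For polynomials of bounded degree such bounds follow from symmetrization and Markov's inequality (cf.\ \cite{NS}). We combine symmetrization with the classical dyadic passage from second differences to first ones.

\begin{lemma}\label{l:sum}
For every $N\in\N$ and $\phi\in\mathcal G_N$ we have $\sum_{k=1}^N|\phi(e_k)-\phi(0)|\le2500$.
\end{lemma}

\begin{proof}
Restrictions of $\phi$ to coordinate subspaces satisfy the same assumptions. So, treating the positive and the negative terms separately, it suffices to bound $|\sum_k(\phi(e_k)-\phi(0))|$ by $1250$. After adding dummy variables we may suppose that $N=2^r$.

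For $0\le j\le r$ let $a_j$ be the mean of $\phi(\one_E)-\phi(0)$ over all sets $E\subset\{1,\dots,N\}$ of size $2^{r-j}$. Let $j\ge1$ and $m=2^j$. If $(E_1,\dots,E_m)$ is a partition of $\{1,\dots,N\}$ into sets of equal size, then $t\mapsto\phi(\sum_kt_k\one_{E_k})$ belongs to $\mathcal G_m$. Apply Lemma~\ref{l:mixed} to this function, with $I$ and $J$ the two halves of $\{1,\dots,m\}$, and average over all such partitions. The result is $\frac{m^2}4|a_{j-1}-2a_j|\le257\sqrt m$, that is,
\[
|2^{j-1}a_{j-1}-2^ja_j|\le514\cdot2^{-j/2}.
\]
As $|a_0|\le\gamma$, summation over $j$ gives $|2^ra_r|\le1250$. Finally, $2^ra_r=\sum_k(\phi(e_k)-\phi(0))$.
\end{proof}

Lemma~\ref{l:sum} controls only short steps, because $\gamma$ is small; we shall see in Section~\ref{s:sharp} that it is false for large $\gamma$. For long steps a weaker statement survives. It is a version of a lemma of H\'ajek \cite{H1} on functions with uniformly continuous derivative, and in our setting it has a short proof. From now on, $Q$ denotes the set of all finitely supported sequences with terms in $[0,1]$.

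\begin{lemma}\label{l:mean}
Let $p\in\N$ and $C>0$. Let $\Phi$ be the set of all $f:Q\to\R$ such that
\begin{equation}\label{e:short}
\sum_k\big|f(x+\tfrac1p\one_{E_k})-f(x)\big|\le C
\end{equation}
whenever $E_k\subset\N$ are disjoint finite sets and all the points involved lie in $Q$. For $0\le j\le p$ put
\[
\eta_j(N)=\sup\frac1N\sum_{k=1}^N\big|f(x+\tfrac jp\one_{E_k})-f(x)\big|,
\]
the supremum being taken over $f\in\Phi$, $x\in Q$ and disjoint finite sets $E_1,\dots,E_N\subset\N\setminus\supp x$. Then $\eta_j(N)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We have $\eta_0=0$, so by induction it is enough to show that
\begin{equation}\label{e:eta}
\eta_{j+1}(N)\le2\eta_j(M)+C/n,\qquad j<p,\quad 2\le n\le N,\quad M=\lfloor N/n\rfloor.
\end{equation}
Fix $f$, $x$ and $E_1,\dots,E_N$, and put $v_k=\frac jp\one_{E_k}$ and $w_k=\frac1p\one_{E_k}$. Choose uniformly at random an $n$-element set $G\subset\{1,\dots,N\}$ and then an element $k\in G$. Put $v_G=\sum_{i\in G}v_i$ and consider the four points
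\[
x,\qquad x+v_G,\qquad x+v_G+w_k,\qquad x+v_k+w_k.
\]
We estimate the expected moduli of the three successive increments of $f$.

The set $G$ can be realized as a uniformly chosen member of a random family of $M$ disjoint $n$-element sets. So the first expectation is at most $\eta_j(M)$. Conditioning on $G$ and using \eqref{e:short}, we bound the second one by $C/n$. Given $k$, the set $G\setminus\{k\}$ is a uniform $(n-1)$-element subset of the remaining $N-1\ge M(n-1)$ indices. Hence the first argument, with the base point $x+v_k+w_k$, bounds the third expectation by $\eta_j(M)$. Since $k$ is uniformly distributed, \eqref{e:eta} follows.
\end{proof}

The assumption on $Y$ enters through the next lemma. By a gliding hump we build one infinite sum of disjoint vectors at which infinitely many prescribed functions are large. For linear functionals, a construction of this kind is used by Brown \cite{Br} and by Kalenda and Spurn\'y \cite[Lemma~1.4]{KS}. Here Lemma~\ref{l:mean} takes the place of linearity.

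\begin{lemma}\label{l:hump}
Let $Y$ be a Banach space not containing $c_0$, let $\delta>0$, and let $S:Q+\delta U_{c_0}\to Y$ be of Gevrey order $2$. Then $S(e_k)\to S(0)$ in norm.
\end{lemma}

\begin{proof}
Let $A$ be the constant from \eqref{e:gevrey}. Fix $p\in\N$ with $2/p<\delta$ and $A/p\le\gamma$. If $y^*\in B_{Y^*}$, $x\in Q$ and $E_1,\dots,E_N$ are disjoint finite sets, then the function
\[
t\mapsto A^{-1}y^*\Big(S\Big(x+\frac1p\sum_kt_k\one_{E_k}\Big)\Big)
\]
belongs to $\mathcal G_N$. By Lemma~\ref{l:sum}, all the functions $y^*\circ S$, $y^*\in B_{Y^*}$, satisfy \eqref{e:short} with $C=2500A$.

We prove by induction on $j=0,\dots,p$ that
\begin{equation}\label{e:ind}
\lim_kS(x+\tfrac jpe_k)=S(x)\quad\text{for every }x\in Q.
\end{equation}
The case $j=0$ is trivial and the case $j=p$ gives the lemma. Suppose that \eqref{e:ind} holds for some $j<p$, but fails for $j+1$ at a point $x_0\in Q$. Put $v_k=\frac jpe_k$ and $w_k=\frac1pe_k$. There are $\ep>0$, an infinite set $M_0\subset\N\setminus\supp x_0$ and functionals $y_k^*\in B_{Y^*}$ such that the functions
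\[
g_k(z)=y_k^*\big(S(z+v_k+w_k)-S(z+v_k)\big)
\]
satisfy $g_k(x_0)>3\ep$ for $k\in M_0$.

We choose infinite sets $M_0\supset M_1\supset\cdots$ and indices $k_i\in M_{i-1}$ with $k_i<\min M_i$ in such a way that, for $x_i=x_0+v_{k_1}+\dots+v_{k_i}$,
\begin{itemize}
\item[(i)] $|g_k(x_i)-g_k(x_{i-1})|<2^{-i}\ep$ for all $k\in M_i$,
\item[(ii)] $\|S(z+v_{k_i})-S(z)\|<2^{-i}\ep$ for $z=x_{i-1}$ and for $z=x_{i-1}+w_{k_l}$, $l<i$.
\end{itemize}
To carry out step $i$, take $N$ with $2\eta_j(N)<2^{-i}\ep$. The finitely many points $z$ in (ii) lie in $Q$. By \eqref{e:ind} there is an $N$-element set $F\subset M_{i-1}$ such that (ii) holds for any choice of $k_i\in F$. Let $k\in M_{i-1}$ and $k>\max F$. The definition of $\eta_j$, used for $y_k^*\circ S$ at the points $x_{i-1}+v_k+w_k$ and $x_{i-1}+v_k$, yields
\[
\frac1N\sum_{l\in F}|g_k(x_{i-1}+v_l)-g_k(x_{i-1})|\le2\eta_j(N)<2^{-i}\ep.
\]
So for each such $k$ one of the $N$ terms is smaller than $2^{-i}\ep$. Some $l\in F$ serves for an infinite set of indices $k$. We take this $l$ for $k_i$ and this set for $M_i$.

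For $i\ge l\ge1$ put $d_{l,i}=S(x_i+w_{k_l})-S(x_i)$. By (ii), $\|d_{l,i}-d_{l,i-1}\|<2^{1-i}\ep$ for $i>l$. Therefore $d_l=\lim_id_{l,i}$ exists in $Y$, and $\|d_l-d_{l,l}\|\le\ep$. By (i),
\[
y_{k_l}^*(d_{l,l})=g_{k_l}(x_{l-1})>2\ep,
\]
and so $\|d_l\|>\ep$ for every $l$. On the other hand, \eqref{e:short} at the point $x_i$ gives $\sum_{l\le i}|y^*(d_{l,i})|\le C$ for $y^*\in B_{Y^*}$. In the limit we get $\sum_l|y^*(d_l)|\le C$. Thus $\sum_ld_l$ is a weakly unconditionally Cauchy series which does not converge. By the Bessaga--Pe\l czy\'nski theorem \cite{BP}, $Y$ contains $c_0$, a contradiction.
\end{proof}

It remains to pass from the basis of $c_0$ to arbitrary weakly Cauchy sequences. Reductions of smooth mappings on $C(K)$ to simpler spaces appear in \cite{H2,DH,CHL}. We use the following one, which also covers subspaces of $c_0(\Gamma)$.

Call a sequence $(z_n)$ in $X$ a \emph{$\theta$-cube with vertex $a\in X$} if
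\[
\Big\|a+\sum_nt_n(z_n-a)\Big\|\le\theta\quad\text{for all }t\in Q.
\]
A subsequence of a $\theta$-cube is a $\theta$-cube with the same vertex. The termwise average of finitely many $\theta$-cubes is a $\theta$-cube, whose vertex is the average of their vertices.

\begin{lemma}\label{l:cube}
Let $X$ be as in Theorem~\ref{t:main}(a), let $0<\theta_0<\theta<1$ and $\ep>0$. Let $(x_n^1)$ and $(x_n^2)$ be sequences in $\theta_0B_X$ which converge weak$^*$ to the same element of $X^{**}$, and let $(\mu_n^1)$ and $(\mu_n^2)$ be bounded sequences in $X^*$. Then there are an infinite set $M\subset\N$ and $\theta$-cubes $(z_n^1)_{n\in M}$, $(z_n^2)_{n\in M}$ with a common vertex such that
\[
|\mu_n^j(x_n^j-z_n^j)|\le\ep,\qquad n\in M,\ j=1,2.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\mu_n^j\|\le1$, and it suffices to get the estimate with $6\ep$.

\emph{The case $X=C_0(\Omega)$.} We regard $X$ as an ideal of $C(K)$, where $K=\Omega\cup\{\infty\}$, and the functionals as Radon measures on $K$. Put $\nu_n=|\mu_n^1|+|\mu_n^2|$ and let $\nu$ be a weak$^*$ cluster point of $(\nu_n)$ in $C(K)^*$. The sequences $(x_n^1)$ and $(x_n^2)$ have the same pointwise limit on $K$. By dominated convergence, for $N$ large enough the functions
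\[
a=x_N^1,\qquad d_n=\max_{j=1,2}|x_n^j-a|
\]
satisfy $\nu\big(\bigcup_{n\ge N}\{d_n\ge\ep\}\big)<\ep$.

For a compact set $H$, the function $\sigma\mapsto\sigma(H)$ is weak$^*$ upper semicontinuous on positive measures. So we can choose $N\le n_1<n_2<\cdots$ with
\[
\nu_{n_k}(H_k)<\ep,\qquad\text{where }H_k=\bigcup_{i<k}\{d_{n_i}\ge\ep\}.
\]
The open sets $G_k=\{d_{n_k}>\ep\}\setminus H_k$ are pairwise disjoint. Take continuous functions $\chi_k:K\to[0,1]$ which vanish outside $G_k$ and satisfy $\int_{G_k}(1-\chi_k)\,d\nu_{n_k}<\ep$, and put
\[
z_{n_k}^j=a+\chi_k\cdot(x_{n_k}^j-a).
\]
As the sets $G_k$ are disjoint, these are $\theta_0$-cubes with vertex $a$. Moreover,
\[
|\mu_{n_k}^j(x_{n_k}^j-z_{n_k}^j)|\le\int(1-\chi_k)d_{n_k}\,d\nu_{n_k}\le6\ep,
\]
since each of the sets $\{d_{n_k}\le\ep\}$, $H_k$ and $G_k$ contributes at most $2\ep$.

\emph{The case $X\subset c_0(\Gamma)$.} We use the following fact from \cite[Lemma~1.3]{KS}, which rests on \cite{KW}: if $(\varphi_n)$ is weak$^*$ null in $X^*$ and $E\subset X^*$ is a finite dimensional subspace, then
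\begin{equation}\label{e:KS}
\liminf\dist(\varphi_n,E)\ge\liminf\|\varphi_n\|.
\end{equation}
The ball $B_{X^*}$ is weak$^*$ sequentially compact, being a continuous image of $B_{\ell_1(\Gamma)}$. So we may assume that $\mu_n^j\to\mu^j$ weak$^*$ and that the norms of $\varphi_n^j=\mu_n^j-\mu^j$ converge. Take $a=x_N^1$ with $N$ sufficiently large. After discarding finitely many indices we then have $|\mu^j(x_n^j-a)|<\ep$ and $|\varphi_n^j(a)|<\ep$ for all $n$ and $j$.

For a finite set $F\subset\Gamma$ let
\[
X_F=\{x\in X:x|_F=0,\ \mu^1(x)=\mu^2(x)=0\}.
\]
By \eqref{e:KS} with $E=X_F^\perp$ we have $\|\varphi_n^j\|-\|\varphi_n^j|_{X_F}\|\to0$. Hence for all large $n$ there is $u\in\theta_0B_{X_F}$ with $|\varphi_n^j(x_n^j-u)|<\ep$. Fix $\ep_k>0$ with $\sum_{k\ge0}\ep_k\le\theta-\theta_0$, and a finite set $F_0$ outside which $|a|<\ep_0$. Then choose successively indices $n_1<n_2<\cdots$, vectors $u_k^j\in\theta_0B_{X_{F_{k-1}}}$ and finite sets $F_k\supset F_{k-1}$ so that
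\[
|\varphi_{n_k}^j(x_{n_k}^j-u_k^j)|<\ep\quad\text{and}\quad|u_k^j|<\ep_k\text{ outside }F_k.
\]
At each point of $\Gamma$ we have $|a|+\sum_k|u_k^j|\le\theta$. So $z_{n_k}^j=a+u_k^j$ defines $\theta$-cubes with vertex $a$. Finally,
\[
\mu_{n_k}^j(x_{n_k}^j-z_{n_k}^j)=\mu^j(x_{n_k}^j-a)-\varphi_{n_k}^j(a)+\varphi_{n_k}^j(x_{n_k}^j-u_k^j),
\]
and this has modulus less than $3\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
We first observe that
\begin{equation}\label{e:vertex}
T(z_n)\to T(a)\quad\text{whenever $(z_n)$ is a $\theta$-cube with vertex $a$ and $\theta<1$.}
\end{equation}
Indeed, each finitely supported element of $B_{c_0}$ is a difference of two elements of $Q$. Hence $Je_n=z_n-a$ defines an operator $J:c_0\to X$ with $\|J\|\le2$, and Lemma~\ref{l:hump} applies to $S(t)=T(a+Jt)$ with $\delta=(1-\theta)/2$.

Suppose that $(x_n)$ is weakly Cauchy in $U_X$ and $(T(x_n))$ is not norm Cauchy. Since $T$ is Lipschitz, we may replace $x_n$ by $\theta_0x_n$ for some $\theta_0<1$ close to $1$. There are then subsequences $(x_n^1)$, $(x_n^2)$ in $\theta_0B_X$, a number $c>0$ and functionals $y_n^*\in B_{Y^*}$ such that $f_n=y_n^*\circ T$ satisfies
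\[
f_n(x_n^1)-f_n(x_n^2)>c,\qquad n\in\N.
\]
Fix $\theta\in(\theta_0,1)$, put $\kappa=\sup\|D^2T\|$, and choose $p\in\N$ with $(1+2\kappa)/p<c/4$.

For $i=1,\dots,p$ we construct infinite sets $\N=M_0\supset M_1\supset\dots\supset M_p$ and pairs of $\theta$-cubes $(z_{i,n}^j)_{n\in M_i}$, $j=1,2$, with a common vertex $a_i$. We write
\[
b_{i,n}^j=\frac1p\big(z_{1,n}^j+\dots+z_{i,n}^j\big)+\Big(1-\frac ip\Big)x_n^j\in\theta B_X,\qquad 0\le i\le p,\ n\in M_i.
\]
Step $i$ consists of applying Lemma~\ref{l:cube} along $M_{i-1}$, with $\mu_n^j=Df_n(b_{i-1,n}^j)$ and $\ep=1/p$. The vector $b_{i,n}^j-b_{i-1,n}^j=(z_{i,n}^j-x_n^j)/p$ has norm at most $2/p$, so Taylor's formula gives
\[
|f_n(b_{i,n}^j)-f_n(b_{i-1,n}^j)|\le(1+2\kappa)/p^2,\qquad n\in M_i.
\]
Adding these inequalities we obtain
\[
\|T(b_{p,n}^1)-T(b_{p,n}^2)\|\ge f_n(b_{p,n}^1)-f_n(b_{p,n}^2)>c/2,\qquad n\in M_p.
\]
But $(b_{p,n}^1)_{n\in M_p}$ and $(b_{p,n}^2)_{n\in M_p}$ are $\theta$-cubes with the same vertex $(a_1+\dots+a_p)/p$. This contradicts \eqref{e:vertex}.
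\end{proof}

\section{Classes larger than the Gevrey class of order two}\label{s:sharp}

We turn to the optimality of the bound $A^{n+1}n!^2$. Deville and H\'ajek \cite{DH} constructed a non-compact mapping on $B_{c_0}$ with uniformly continuous derivative which fixes no affine basic sequence. For Theorem~\ref{t:main}(b) we have to exclude every copy of $c_0$ from the closed span of the range, while exceeding the critical growth by an arbitrarily small amount. We prove the following more precise statement.

\begin{thm}\label{t:sharp}
Let $\lambda_n\ge1$ and $\lambda_n\to\infty$. There are a separable Banach space $Y$, a $C^\infty$ mapping $T:c_0\to Y$ and a bounded linear operator $V:Y\to c_0$ such that:
\begin{itemize}
\item[(i)] $\|D^nT(x)\|\le\lambda_n^n\,n!^2$ for all $x\in c_0$ and $n\ge0$.
\item[(ii)] The $n$-th coordinate of $VT(x)$ equals $1$ whenever $x(n)\ge\frac12$.
\item[(iii)] $Y$ does not contain $c_0$. In fact, each infinite dimensional closed subspace of $Y$ contains a copy of $\ell_2$.
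\end{itemize}
\end{thm}

By (ii) the sequence $(T(e_n/2))$ has no convergent subsequence, so Theorem~\ref{t:main}(b) follows.

The coordinates of $T$ will come from countably many families of functions. Each family is uniformly of Gevrey order $2$, but the constants of different families are unbounded. The factor $\lambda_n^n$ is used only to absorb these constants.

Let $a>0$ and $n\in\N$. By an \emph{$(a,n)$-function} we mean a $C^\infty$ function $f:c_0\to\R$ which depends only on the first $n$ coordinates and vanishes whenever $x(n)\le a$. A family $\F=\bigcup_n\F(n)$ is \emph{admissible} if there are $a>0$ and $A\ge1$ such that each $\F(n)$ is a finite set of $(a,n)$-functions and
\begin{equation}\label{e:adm}
\|D^qf(x)\|\le A^{q+1}q!^2,\qquad f\in\F,\ x\in c_0,\ q\ge0.
\end{equation}

Given such a family, fix a function $g:\R\to[0,1]$ of Gevrey order $2$ with $g=0$ on $(-\infty,a/2]$ and $g=1$ on $[a,\infty)$. One can take the normalized primitive of the usual bump $\exp(-\frac1{t-a/2}-\frac1{a-t})$ on $(a/2,a)$. We enlarge $A$ so that $g$ also satisfies the bounds in \eqref{e:adm}. For $L\in\N$ let $\cH_L(\F)$ consist of all functions
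\begin{equation}\label{e:h}
h=\sum_{k=1}^m\sigma_kh_k,\qquad h_k(x)=f_k(x)\prod_{i=k+1}^m\big(1-g(x(n_i))^L\big),
\end{equation}
where $1\le m\le8^L$, $n_1<\dots<n_m$, $f_k\in\F(n_k)$ and $\sigma_k=\pm1$. Note that $\F\subset\cH_L(\F)$. The next lemma shows that a sum of $8^L$ such terms costs only a factor $2^L$.

\begin{lemma}\label{l:family}
Let $\F$ be admissible.
\begin{itemize}
\item[(a)] There is a constant $B\ge1$, independent of $L$, such that $\|D^qh(x)\|\le2^LB^{q+1}q!^2$ for all $h\in\cH_L(\F)$, $x\in c_0$ and $q\ge0$.
\item[(b)] For each $L$ there is an admissible family $\F^{[L]}$ such that every $h\in\cH_L(\F)$ is a sum of at most $8^L$ members of $\F^{[L]}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h$ be as in \eqref{e:h}. Fix $x\in c_0$, $v\in B_{c_0}$ and $q\ge1$. Let $F_k$ and $G_k$ be the Taylor polynomials of degree $q$ at $0$ of the functions $t\mapsto f_k(x+tv)$ and $t\mapsto g(x(n_k)+tv(n_k))$. The polynomial
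\[
H=\sum_{k=1}^m\sigma_kF_k\prod_{i=k+1}^m(1-G_i^L)
\]
has the same derivatives at $0$, up to order $q$, as $t\mapsto h(x+tv)$. We estimate $H(z)$ for complex $z$ with
\[
|z|\le\rho=\frac1{80A^2(q+L)}.
\]
Since $i!\le q^{i-1}$ for $1\le i\le q$, both $|F_k(z)-F_k(0)|$ and $|G_k(z)-G_k(0)|$ are at most
\[
\sum_{i=1}^qA^{i+1}i!\,\rho^i\le2A^2\rho\le\frac1{40L}.
\]
In particular, $|F_k(z)|\le2A$. If $G_k(0)\le\frac1{16}$, then $|G_k(z)|\le\frac18$, and so
\[
|1-G_k(z)^L|\le1+8^{-L}.
\]
If $G_k(0)>\frac1{16}$, then $|(G_k(z)/G_k(0))^L-1|\le e^{16/40}-1\le\frac12$, and so
\[
|1-G_k(z)^L|\le1-\tfrac12G_k(0)^L.
\]
Let $P=\{k:x(n_k)\ge a\}$. For $k\notin P$ we have $F_k=0$, as $f_k$ vanishes near $x$. For $k\in P$ we have $G_k(0)=1$, and therefore $|1-G_k(z)^L|\le\frac12$. It follows that
\[
|H(z)|\le2A\,(1+8^{-L})^m\sum_{k\in P}2^{-|\{i\in P:\,i>k\}|}\le4eA\le11A.
\]
Thus $|h(x)|\le11A$. Cauchy's estimate, together with $(q+L)^q\le q!\,2^{q+L}(\log2)^{-q}\le2^L3^qq!$, gives
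\[
|D^qh(x)[v,\dots,v]|\le11A\,q!\,\rho^{-q}\le2^L\cdot11A\,(240A^2)^q\,q!^2.
\]
Polarization costs at most a factor $q^q/q!\le3^q$. So (a) holds with $B=720A^2$.

(b) For $h$ as in \eqref{e:h}, let $\tilde h$ be defined by the same formula from the first $m-1$ indices, with $\tilde h=0$ if $m=1$. Then
\[
h(x)-\tilde h(x)=\sigma_mf_m(x)-g(x(n_m))^L\,\tilde h(x)
\]
is an $(a/2,n_m)$-function. Let $\F^{[L]}(n)$ be the finite set of all such differences with $n_m=n$. By (a) the family $\F^{[L]}$ is admissible. Each $h$ is a telescoping sum of $m$ of its members.
\end{proof}

The lemma also explains why $\gamma$ had to be small in Lemma~\ref{l:sum}. Take $m=8^L$, $n_k=k$ and $f_k(x)=g_0(x(k))$, where $g_0:\R\to[0,1]$ is of Gevrey order $2$, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Then $\phi=2^{-L}B^{-1}h$ satisfies $\|D^q\phi\|\le B^qq!^2$, while $\sum_k|\phi(e_k)-\phi(0)|=4^L/B$.

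\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\F_1$ be the admissible family with $\F_1(n)=\{x\mapsto g_0(x(n))\}$, where $g_0$ is as above. Repeated application of the operations $\F\mapsto\F^{[L]}$, $L\in\N$, produces a countable collection $\{\F_r:r\in\N\}$ of admissible families which is closed under these operations. Put $\cH_{r,L}=\cH_L(\F_r)$, and let $B_r$ be the constant given by Lemma~\ref{l:family}(a) for $\F_r$. Since $\lambda_q\to\infty$, there are $c_r>0$ with
\[
c_rB_r^{q+1}\le2^{-r}\lambda_q^q,\qquad q\ge0.
\]
Define
\[
Z=\Big(\bigoplus_{r,L\in\N}\ell_\infty(\cH_{r,L})\Big)_{\ell_2},\qquad
T(x)=\Big(\big(c_r4^{-L}h(x)\big)_{h\in\cH_{r,L}}\Big)_{r,L}.
\]
By Taylor's formula, a family of functions whose derivatives of each order are uniformly bounded defines a $C^\infty$ mapping into $\ell_\infty$ with the same bounds. So the $q$-th derivative of the $(r,L)$-th component of $T$ has norm at most $2^{-r-L}\lambda_q^qq!^2$. Summing over $r$ and $L$ we see that $T:c_0\to Z$ is $C^\infty$ and satisfies (i).

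Let $Y_0$ be the linear span of the vectors $T(x)$ with $x$ finitely supported, and let $Y$ be its closure in $Z$. Then $Y$ is separable and contains the range of $T$. Each function $h$ in the linear span of $\bigcup_{r,L}\cH_{r,L}$ determines a unique continuous functional on $Y$ with $\langle h,T(x)\rangle=h(x)$, and this functional depends linearly on $h$. Since $\F_r\subset\cH_{r,1}$, the operator
\[
V_ry=(\langle f,y\rangle)_{f\in\F_r}
\]
is bounded from $Y$ to $\ell_\infty(\F_r)$. It maps $Y_0$ to finitely supported vectors, and hence it maps $Y$ into $c_0(\F_r)$. The operator $V=V_1$ satisfies (ii).

To prove (iii), suppose that $(y_k)$ is a sequence in $Y$ equivalent to the basis of $c_0$. After a small perturbation we may assume that $y_k\in Y_0$. If each component of $y_k$ in the $\ell_2$-sum tended to zero in norm, some subsequence would be equivalent to the basis of $\ell_2$. So, along a subsequence, one fixed component is bounded away from zero. By Lemma~\ref{l:family}(b) there are $r\in\N$, $\delta>0$ and $f_k\in\F_r(n_k)$ such that, after changing the signs of some $y_k$,
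\[
\langle f_k,y_k\rangle>\delta,\qquad k\in\N.
\]
The sequence $(y_k)$ is weakly null and the sets $\F_r(n)$ are finite, so $n_k\to\infty$. Passing to a further subsequence, we may assume that $(n_k)$ is strictly increasing and that each $y_k$ is a linear combination of vectors $T(x)$ with $x(n)=0$ for $n\ge n_{k+1}$.

Fix $L$, put $m=8^L$, and define $h_1,\dots,h_m$ by \eqref{e:h} for the family $\F_r$. Then $h_k(x)=f_k(x)$ at all the points $x$ occurring in $y_k$, so $\langle h_k,y_k\rangle>\delta$. Averaging over all choices of signs we get
\[
2^{-m}\sum_{\sigma\in\{-1,1\}^m}\Big\langle\sum_{k=1}^m\sigma_kh_k,\ \sum_{k=1}^m\sigma_ky_k\Big\rangle=\sum_{k=1}^m\langle h_k,y_k\rangle>8^L\delta.
\]
Each function $\sum_k\sigma_kh_k$ belongs to $\cH_{r,L}$. Hence for some $\sigma$
\[
\Big\|\sum_{k=1}^m\sigma_ky_k\Big\|\ge c_r4^{-L}8^L\delta=c_r2^L\delta.
\]
As $L$ is arbitrary, this is impossible. Thus $Y$ does not contain $c_0$.

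Now let $W\subset Y$ be an infinite dimensional closed subspace, and let $\pi$ be the projection of $Z$ onto finitely many components. By Lemma~\ref{l:family}(b), $\|\pi y\|\le C\max_{r\le s}\|V_ry\|$ on $Y$ for some $C$ and $s$. If $\pi$ were bounded below on $W$, then $W$ would embed into $c_0$ and so would contain $c_0$. Therefore, for every such $\pi$, the space $W$ has unit vectors $y$ with $\|\pi y\|$ arbitrarily small. A gliding hump yields a normalized sequence in $W$ which is a small perturbation of a disjointly supported sequence in the $\ell_2$-sum. It spans a copy of $\ell_2$.
\end{proof}

\section{Compact mappings and smooth surjections}

If $X$ does not contain $\ell_1$, Rosenthal's theorem shows that a completely continuous mapping on $U_X$ has relatively compact range. This applies to subspaces of $c_0(\Gamma)$ and to $C(K)$ with $K$ scattered, the latter being the setting of \cite{DH}. For these spaces our results give the following characterization.

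\begin{thm}\label{t:equiv}
Let $X$ be an infinite dimensional Banach space which is either a closed subspace of $c_0(\Gamma)$ or a space $C(K)$ with $K$ scattered and compact. Let $(\lambda_n)$ be a non-decreasing sequence in $[1,\infty)$. Denote by $\mathcal E(Y)$ the class of all $C^\infty$ mappings $T:U_X\to Y$ for which there is $A$ with
\[
\|D^nT(x)\|\le A^{n+1}\lambda_n^n\,n!^2,\qquad x\in U_X,\ n\ge0.
\]
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The sequence $(\lambda_n)$ is bounded.
\item[(ii)] If $Y$ does not contain $c_0$, then each $T\in\mathcal E(Y)$ is completely continuous.
\item[(iii)] If $Y$ does not contain $c_0$, then each $T\in\mathcal E(Y)$ has relatively compact range.
\end{itemize}
\end{thm}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is Theorem~\ref{t:main}(a), and (ii) $\Rightarrow$ (iii) was explained above.

Suppose that (i) fails, so that $\lambda_n\to\infty$. Take $Y$, $T$ and $V$ from Theorem~\ref{t:sharp}. The Josefson--Nissenzweig theorem provides a weak$^*$ null sequence $(x_n^*)$ of unit vectors in $X^*$. Let $J:X\to c_0$ be given by $Jx=(x_n^*(x))$, and choose $x_n\in U_X$ with $x_n^*(x_n)\ge\frac12$. Then $T\circ J\in\mathcal E(Y)$. The $n$-th coordinate of $VT(Jx_n)$ equals $1$, so these vectors do not lie in a compact subset of $c_0$. Hence (iii) fails.
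\end{proof}

For an arbitrary domain space we get a non-linear form of the Bessaga--Pe\l czy\'nski theorem.

\begin{cor}
Let $X$ and $Y$ be Banach spaces, $Y$ not containing $c_0$, and let $T:X\to Y$ be of Gevrey order $2$ on each ball. If $\sum_nx_n$ is a weakly unconditionally Cauchy series in $X$, then the sequence $(T(x_1+\dots+x_n))$ converges in norm.
\end{cor}

\begin{proof}
There is a bounded operator $J:c_0\to X$ with $Je_n=2x_n$. Apply Theorem~\ref{t:main}(a) to $T\circ J$ and to the weakly Cauchy sequence $\frac12(e_1+\dots+e_n)$.
\end{proof}

The last application concerns surjections. Bates \cite{Ba} proved that each infinite dimensional Banach space can be mapped onto each separable one by a $C^1$ mapping. H\'ajek \cite{H1} showed that there is no $C^2$ mapping of $c_0$ onto $\ell_2$. In the Gevrey class of order $2$ we obtain the same restriction on the range as for linear quotients.

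\begin{cor}
Let $X$ be a closed subspace of $c_0$ or a space $C(K)$ with $K$ countable and compact. Let $T$ map $X$ onto a Banach space $Y$, and suppose that $T$ is of Gevrey order $2$ on some neighborhood of each point. Then every infinite dimensional quotient of $Y$ contains $c_0$.
\end{cor}

\begin{proof}
Let $\pi$ be a quotient operator of $Y$ onto a space $W$ not containing $c_0$. Cover $X$ by countably many open balls on which $T$ is of Gevrey order $2$. By Theorem~\ref{t:main}(a) and Rosenthal's theorem, $\pi\circ T$ maps each of them to a relatively compact set. So $W$ is $\sigma$-compact, and by Baire's theorem it is finite dimensional.
\end{proof}

Theorem~\ref{t:sharp} does not provide a surjection, and we do not know whether the smoothness assumption in this corollary can be relaxed.

\begin{question}
Suppose that there is a $C^\infty$ mapping of $c_0$ onto an infinite dimensional Banach space $Y$. Must $Y$ contain $c_0$?
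\end{question}

\end{document}
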